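# Coinvariants of the Fock model for the Jacquet–Rallis trace formula

Claude

*Autonomous unpublished manuscript*

**Résumé.** Nous étudions, en tout rang, les coinvariants des fonctions de type polynomial sur les espaces infinitésimaux réels de Jacquet–Rallis. Nous démontrons la conjecture de Mihatsch, Sankaran et Yang sur leurs générateurs et répondons à deux questions de ces auteurs.

**Abstract.** We study the coinvariants of the space of polynomial multiples of the Gaussian on the real infinitesimal Jacquet–Rallis spaces. In every rank, we show that regular semisimple orbital integrals separate these coinvariants. We also prove the conjecture of Mihatsch, Sankaran and Yang on their generators. For unitary groups the coinvariants form a simple module over invariant differential operators. For the general linear group they are generated by $n+1$ explicit functions, and even by their sum. Finally, we show that these orbital integrals need not be real-analytic on the regular semisimple locus.

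## 1. Introduction

### 1.1. Main results

**1.1.1. The Jacquet–Rallis spaces.** — Let $n\ge1$. The group $GL_n(\mathbb C)$ acts on
$$V=\mathfrak{gl}_n(\mathbb C)\oplus\mathbb C^n\oplus(\mathbb C^n)^*$$
by $g(X,b,c)=(gXg^{-1},gb,cg^{-1})$. At a real place, the relative trace formula of Jacquet and Rallis [JR] compares the following triples $(G,V_{\mathbb R},\eta)$.

- In the *linear case*, $G=GL_n(\mathbb R)$, the space $V_{\mathbb R}$ consists of the real triples, and $\eta=\operatorname{sgn}\det$.
- In the *hermitian case* of signature $(p,q)$, put $J=\operatorname{diag}(1_p,-1_q)$ with $p+q=n$. Then $G=U(p,q)$, the space $V_{\mathbb R}$ is defined by $X=JX^\dagger J$ and $c=b^\dagger J$, and $\eta=1$.

A point $v=(X,b,c)$ is *regular semisimple* if $\det(cX^{i+j}b)_{0\le i,j<n}\neq0$. Its orbit is then closed and its stabilizer is trivial [RS]. For such $v\in V_{\mathbb R}$ and a Schwartz function $f$, put
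$$\operatorname{Orb}(v,f)=\int_G f(gv)\,\eta(g)\,dg .$$

**1.1.2. Functions of polynomial type.** — Put $|v|^2=\operatorname{tr}(XX^\dagger)+b^\dagger b+cc^\dagger$ and $\varphi(v)=e^{-2\pi|v|^2}$. Let $K$ be $O(n)$ or $U(p)\times U(q)$, and let $\mathfrak g$ be the complexified Lie algebra of $G$. The *Fock model* $\mathcal P=\mathbb C[V]\varphi$ is a $(\mathfrak g,K)$-module. Its space of coinvariants is
$$\overline{\mathcal P}=\mathcal P\big/\big(\mathfrak g\,\mathcal P+\langle kf-\eta(k)f\rangle_{k\in K,\,f\in\mathcal P}\big).$$
Orbital integrals factor through $\overline{\mathcal P}$.

Let $\mathfrak A$ be the algebra generated by the invariant polynomials and by the Laplacian of the form $\operatorname{tr}X^2+2cb$. This algebra contains the infinitesimal Weil representation, and it acts on $\overline{\mathcal P}$.

**1.1.3. Three problems.** — Following Xue's work on archimedean transfer [Xu] and their own construction of Gaussian test functions [MSY1], Mihatsch, Sankaran and Yang introduced the $\mathfrak A$-modules $\overline{\mathcal P}$ in [MSY2]. They pose the following problems.

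1. Is $\overline{\mathcal P}$ isomorphic to its space of orbital integrals [MSY2, §1.3]? This is the algebraic form of the density principle, for which see [Zh].
2. They conjecture that $\overline{\mathcal P}$ is generated by $\varphi$ in the hermitian case, and by $n+1$ elements in the linear case [MSY2, Conjecture 1.7]. They prove this for $n=2$, and ask for natural generators in general.
3. Are the orbital integrals of elements of $\mathcal P$ real-analytic on the regular semisimple locus [MSY2, §1.4]? They observe that this holds in definite signature.

We settle all three. The spaces in [MSY2] have one more coordinate, which makes no difference (§2.1.4).

**1.1.4. The main results.** —

**Theorem 1.1.4.1.** — *In both cases, and for every $n$, a function $f\in\mathcal P$ has zero image in $\overline{\mathcal P}$ if and only if $\operatorname{Orb}(v,f)=0$ for all regular semisimple $v\in V_{\mathbb R}$.*

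In the linear case, write $X=S+A$ with $S$ symmetric and $A$ antisymmetric, and write $b=u+w$, $c={}^t(u-w)$. View $A$ as an element of $\bigwedge^2\mathbb C^n$. For $p+q=n$, define a polynomial with values in $\bigwedge^n\mathbb C^n=\mathbb C$ by
$$P_{p,q}=\begin{cases}u\wedge Su\wedge\dots\wedge S^{p-q-1}u\wedge A^{\wedge q}&\text{if }p\ge q,\\ w\wedge Sw\wedge\dots\wedge S^{q-p-1}w\wedge A^{\wedge p}&\text{if }p\le q.\end{cases}$$
Let $\Phi_{p,q}\in\mathcal P$ be the Hermite function with leading term $P_{p,q}\varphi$. That is, $\Phi_{p,q}$ is the component of $P_{p,q}\varphi$ orthogonal in $L^2$ to all $P\varphi$ with $\deg P<\deg P_{p,q}$.

**Theorem 1.1.4.2.** —
1. *In the hermitian case, $\overline{\mathcal P}$ is a simple $\mathfrak A$-module. It is generated by $\varphi$.*
2. *In the linear case, $\overline{\mathcal P}$ is generated by the $n+1$ functions $\Phi_{p,q}$. It is also generated by their sum.*

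**1.1.5. Further results.** — We compute the graded module of $\overline{\mathcal P}$ and show that the higher homology of $\mathcal P$ vanishes (§4.2). The third problem has a negative answer.

**Theorem 1.1.5.1.** — *In signature $(1,1)$, there is a regular semisimple point near which $\operatorname{Orb}(\cdot,\varphi)$ is not real-analytic. Near that point, no nonzero element of $\overline{\mathcal P}$ has a real-analytic orbital integral.*

We do not address the transfer conjectures of [JR] and [MSY2], nor density for arbitrary Schwartz functions.

### 1.2. Strategy and plan of the paper

**1.2.1.** Filter $\mathcal P$ by degree, as is customary in the theta correspondence [Ho, LM]. The graded module of $\overline{\mathcal P}$ is then a quotient of a module of functions on a scheme $\Lambda$. The real points of $\Lambda$ are the minimal vectors of Kempf and Ness [KN].

By Laplace's method, the orbital integrals of $f$ determine its leading term at the real regular semisimple points of $\Lambda$. Theorem 1.1.4.1 thus reduces to showing that $\Lambda$ is reduced and that these points are dense. We prove this by decomposing into eigenspaces and counting dimensions, in the manner of [CB] and [GG]. In the hermitian case $\Lambda$ is a chainsaw quiver scheme, whose geometry was studied by Finkelberg and Rybnikov [FR]. We give a direct argument that covers both cases.

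For Theorem 1.1.4.2, we check that the proposed generators suffice at the generic points of $\Lambda$. The remaining quotient has small dimension. It vanishes by an uncertainty principle, namely a Bernstein inequality that follows from two theorems of Losev [Lo1, Lo2].

**1.2.2.** Take $n=1$ in the linear case and ignore the variable $X$. Then $\Lambda$ is the cross $uw=0$, and its odd functions are $u\,\mathbb C[u^2]\oplus w\,\mathbb C[w^2]$. Orbital integrals see the first summand where $cb>0$ and the second where $cb<0$. The algebra $\mathfrak A$ acts through the quotient of $U(\mathfrak{sl}_2)$ at the singular central character, which has no nonzero finite-dimensional module. The quotient of $\overline{\mathcal P}$ by the submodule generated by $u\varphi$ and $w\varphi$ is finite-dimensional, hence zero.

**1.2.3. Plan of the paper.** — Section 2 fixes notation and Section 3 studies $\Lambda$. Theorem 1.1.4.1 is proved in Section 4. Section 5 treats invariant differential operators. Theorems 1.1.4.2 and 1.1.5.1 are proved in Sections 6 and 7.

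## 2. General notation

### 2.1. Involutions and filtrations

**2.1.1. The involution $\theta$.** — Consider the invariant bilinear form
$$\beta\big((X,b,c),(X',b',c')\big)=\operatorname{tr}(XX')+cb'+c'b .$$
Let $\theta(X,b,c)$ be $({}^tX,{}^tc,{}^tb)$ in the linear case and $(JXJ,Jb,cJ)$ in the hermitian case. On $V_{\mathbb R}$ we have $|v|^2=\beta(v,\theta v)$.

Let $V=V_+\oplus V_-$ be the eigenspace decomposition of $\theta$, and write
$$v_+=(S,b_+,c_+),\qquad v_-=(A,b_-,c_-).$$
In the linear case, $v_+=(S,u,{}^tu)$ and $v_-=(A,w,-{}^tw)$. In the hermitian case, $S$ is block diagonal and $A$ is block off-diagonal. There $b_+,c_+$ belong to the block $\mathbb C^p$, and $b_-,c_-$ to the block $\mathbb C^q$.

Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the complexified Cartan decomposition. Thus $\mathfrak p$ consists of the symmetric matrices in the linear case and of the block off-diagonal matrices in the hermitian case. Let $K_{\mathbb C}$ be the complexification of $K$.

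**2.1.2. The scheme $\Lambda$.** — Define $\mu:V\to\mathfrak p$ by
$$\mu(v)=[S,A]+b_+c_--b_-c_+ .$$
For $Z\in\mathfrak p$ we have
$$\operatorname{tr}(Z\mu(v))=\beta(Zv_+,v_-)=-\tfrac12\beta(Zv,\theta v).\tag{2.1}$$
Let $\Lambda=\mu^{-1}(0)$, with its scheme structure. It is defined over $\mathbb R$ for the real form $V_{\mathbb R}$. Let $R$ be the graded space of $P\in\mathbb C[\Lambda]$ satisfying $P(kv)=\eta(k)P(v)$ for all $k\in K$.

**2.1.3. The filtration.** — Filter $\mathcal P$ by the degree of the polynomial factor, so that $\operatorname{gr}\mathcal P=\mathbb C[V]$. Give $\overline{\mathcal P}$ the quotient filtration. The group $K$ preserves the filtration.

By (2.1), an element $Z\in\mathfrak p$ raises the degree by $2$. It acts on $\operatorname{gr}\mathcal P$ as multiplication by $\operatorname{tr}(Z\mu)$, up to a nonzero constant. We therefore have a surjection
$$R\longrightarrow\operatorname{gr}\overline{\mathcal P}.\tag{2.2}$$

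**2.1.4. Comparison with [MSY2].** — That paper uses $\mathfrak{gl}_{n+1}$ and its unitary forms. After multiplying the latter by $i$, these spaces are $V_{\mathbb R}\oplus\mathbb R$, with trivial action on the last coordinate $d$.

The algebra considered there contains $d$ and the commutator of $d$ with the Laplacian. It is therefore $\mathfrak A\otimes\mathbb C[d,\partial_d]$. The coinvariants are $\overline{\mathcal P}\otimes\mathbb C[d]e^{-2\pi d^2}$, and the second factor is a simple $\mathbb C[d,\partial_d]$-module with scalar endomorphisms. All our statements carry over.

## 3. Algebraic preliminaries

### 3.1. A dimension count

**3.1.1.** Let $\Lambda^\circ\subset\Lambda$ be the open subset on which $S$ has $n$ distinct eigenvalues.

**Lemma 3.1.1.1.** — *We have $\dim(\Lambda\setminus\Lambda^\circ)<\dim V-\dim\mathfrak p$.*

**Proof.** — For fixed $v_+$, the map $\mu:V_-\to\mathfrak p$ is linear. By (2.1), its cokernel is dual to $\{Z\in\mathfrak p: Zv_+=0\}$. So it suffices to show that the pairs $(v_+,Z)$ for which $Zv_+=0$ and $S$ has a repeated eigenvalue form a set of dimension $<\dim V_+$.

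Write $V_+=\mathfrak s\oplus U$, where $\mathfrak s$ is the space of the matrices $S$ and $U$ is that of the pairs $(b_+,c_+)$. For $S\in\mathfrak s$, introduce:

- the number $r$ of distinct eigenvalues of $S$;
- the dimension $e$ of the centralizer of $S$ in $\mathfrak s$;
- the dimension $i$ of the set of $(y,Z)\in U\times\mathfrak p$ such that $Z\cdot(S,y)=0$.

The $K_{\mathbb C}$-orbit of $S$ has codimension $e$ in $\mathfrak s$. There are finitely many orbits with a given characteristic polynomial; in the linear case this is because similar complex symmetric matrices are orthogonally similar. Monic polynomials with $r$ distinct roots form a family of dimension $r$. Hence it is enough to prove
$$r-e+i\le\dim U,\quad\text{with equality only if } r=n.\tag{3.1}$$

Decompose $\mathbb C^n$ into the generalized eigenspaces of $S$. This decomposition is orthogonal in the linear case, and compatible with $\mathbb C^p\oplus\mathbb C^q$ in the hermitian case. Every term of (3.1) is additive for it, so we may assume $r=1$. For $n=1$, (3.1) is an equality. We must prove strict inequality for $n\ge2$.

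*Linear case.* Here $\dim U=n$ and $e\ge2$. We count pairs $(u,Z)$ with $Z$ in the centralizer of $S$ in $\mathfrak s=\mathfrak p$ and $Zu=0$.

- Those with $Z$ invertible form a set of dimension $e$.
- Those with $Z$ singular and nonzero form a set of dimension at most $(e-1)+(n-1)$, since the centralizer contains the identity.
- Those with $Z=0$ form a set of dimension $n$.

Thus $i\le e+n-2$, which gives $1-e+i<n$.

*Hermitian case.* Here $\dim U=2p$. If $pq=0$, then $i=2p$ and $e\ge n\geq2$, and we are done. Suppose $pq>0$. Let $(\lambda_j)$ and $(\nu_j)$ be the partitions conjugate to the Jordan types of the two blocks of $S$. Then $e=\sum_j(\lambda_j^2+\nu_j^2)$. The intertwiners from either block to the other form a space of dimension $h=\sum_j\lambda_j\nu_j$, so $2\le 2h\le e$.

The element $Z$ is a pair of intertwiners $(Z',Z'')$ with $Z'b_+=0$ and $c_+Z''=0$. The pairs $(Z',b_+)$ form a set of dimension at most $h+p-1$, and the same holds for the pairs $(Z'',c_+)$. Therefore
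$$1-e+i\le 1-e+2h+2p-2<2p.\qquad\square$$

### 3.2. Slices

**3.2.1.** Let $S=\operatorname{diag}(x_1,\dots,x_n)$ with distinct $x_i$. The off-diagonal entries of the equation $\mu=0$ determine $A$ from $S$, $b_\pm$ and $c_\pm$.

In the hermitian case there is no other condition. We write $\Sigma_{p,q}\subset\Lambda^\circ$ for the resulting variety, with coordinates $(x,b,c)$.

In the linear case the equations read
$$u_iw_i=0,\qquad (x_i-x_j)A_{ij}=u_iw_j+w_iu_j .$$
For each decomposition $n=p+q$, let $\Sigma_{p,q}\subset\Lambda^\circ$ be the subvariety defined by $w_i=0$ for $i\le p$ and $u_i=0$ for $i>p$.

We call the $\Sigma_{p,q}$ the *slices*. There is one slice in the hermitian case and there are $n+1$ in the linear case. Each is an open subset of an affine space defined over $\mathbb R$. Their translates under $K_{\mathbb C}$ cover $\Lambda^\circ$.

**Proposition 3.2.1.1.** — *The coordinates of $\mu$ form a regular sequence. The scheme $\Lambda$ is reduced, and its real regular semisimple points are Zariski dense.*

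**Proof.** — Every irreducible component of $\Lambda$ has dimension at least $\dim V-\dim\mathfrak p$. By Lemma 3.1.1.1, $\Lambda^\circ$ is therefore dense.

Each slice contains regular semisimple points. Indeed, choose a point for which all coordinates of $b$ and $c$ are nonzero, and replace $x$ by $tx$. As $t\to\infty$, the matrix $X/t$ tends to $\operatorname{diag}(x)$, for which $b$ and $c$ are cyclic. So the point is regular semisimple for large $t$.

The real points of a slice are dense in it, and $K$ is dense in $K_{\mathbb C}$. The density assertion follows.

By (2.1), an element $Z\in\mathfrak p$ orthogonal to the image of $d\mu_v$ satisfies $Zv=0$. Hence $d\mu_v$ is surjective when $v$ is regular semisimple. So a dense open subscheme of $\Lambda$ is smooth of codimension $\dim\mathfrak p$. It follows that $\Lambda$ is a generically reduced complete intersection, and is therefore reduced. $\square$

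## 4. The density theorem

### 4.1. Asymptotics of orbital integrals

**4.1.1.** We call $f$ *equivariant* if $f(kv)=\eta(k)f(v)$ for all $k\in K$.

**Lemma 4.1.1.1.** — *Let $f=P\varphi$ be equivariant, with $\deg P\le m$, and let $P_m$ be the homogeneous part of $P$ of degree $m$. If all regular semisimple orbital integrals of $f$ vanish, then $P_m$ lies in the ideal of $\Lambda$.*

**Proof.** — Let $v$ be a real regular semisimple point of $\Lambda$. The function $g\mapsto|gv|^2$ is proper on $G$, because the orbit is closed and the stabilizer is trivial.

For real nonzero $Z\in\mathfrak p$, the function $s\mapsto|e^{sZ}v|^2$ is strictly convex, since $Z$ is self-adjoint and $Zv\ne0$. Its derivative at $0$ vanishes by (2.1). By the Cartan decomposition, $|gv|^2$ attains its minimum exactly on $K$.

For $t\ge1$, let $\nu_t$ be the probability measure on $G$ proportional to $e^{-2\pi t^2|gv|^2}dg$. Since $\operatorname{Orb}(tv,f)=0$, we have
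$$\int_G\eta(g)\,t^{-m}P(t\,gv)\,d\nu_t(g)=0 .\tag{4.1}$$
The integrand is $O\big((1+|gv|)^m\big)$, uniformly in $t$. As $t\to\infty$, it converges locally uniformly to $\eta(g)P_m(gv)$, which equals $P_m(v)$ on $K$.

Let $\Omega$ be a relatively compact neighbourhood of $K$. There is $\delta>0$ such that $|gv|^2\ge|v|^2+2\delta$ outside $\Omega$. On the other hand, the set where $|gv|^2\le|v|^2+\delta$ has positive measure. Since $\int_G(1+|gv|)^m\varphi(gv)\,dg$ is finite, we obtain
$$\int_{G\setminus\Omega}(1+|gv|)^m\,d\nu_t=O\big(e^{-2\pi\delta t^2}\big).$$
Letting $t\to\infty$ in (4.1) gives $P_m(v)=0$. We conclude by Proposition 3.2.1.1. $\square$

### 4.2. Proof of Theorem 1.1.4.1

**4.2.1.** Suppose that the orbital integrals of $f=P\varphi$ vanish. We show by induction on $m=\deg P$ that $f$ has zero image in $\overline{\mathcal P}$.

Projecting onto equivariant functions changes neither the class of $f$ nor its orbital integrals, and does not increase the degree. So we may assume that $f$ is equivariant. By Lemma 4.1.1.1,
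$$P_m=\sum_j\operatorname{tr}(Z_j\mu)\,P_j'$$
with $Z_j\in\mathfrak p$ and $P'_j$ homogeneous of degree $m-2$. Subtracting from $f$ a suitable multiple of $\sum_jZ_j\cdot(P'_j\varphi)$ lowers the degree. This again changes neither the class nor the orbital integrals, so the induction hypothesis applies.

The converse implication holds because orbital integrals factor through $\overline{\mathcal P}$. $\square$

**4.2.2. Two consequences.** —

**Corollary 4.2.2.1.** — *The map (2.2) is an isomorphism $R\simeq\operatorname{gr}\overline{\mathcal P}$.*

**Proof.** — Let $P_m$ be equivariant and homogeneous, and suppose that it maps to zero. Then $P_m\varphi$ has the same class as an equivariant function of lower degree. Apply Lemma 4.1.1.1 to their difference. $\square$

**Corollary 4.2.2.2.** — *We have $H_i(\mathfrak g,K;\mathcal P\otimes\eta)=0$ for all $i>0$.*

**Proof.** — Filter the standard complex $(\bigwedge^i\mathfrak p\otimes\mathcal P\otimes\eta)^K$ by the polynomial degree plus $2i$. The filtration is exhaustive and bounded below. The graded complex is the $\eta$-isotypic part of the Koszul complex of $\mu$. It is exact in positive degrees by Proposition 3.2.1.1. $\square$

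## 5. Invariant differential operators

### 5.1. Generators of the Hamiltonian reduction

**5.1.1.** Let $D$ be the Weyl algebra of $V$, with its Bernstein filtration. Using $\beta$, identify $\operatorname{gr}D$ with $\mathbb C[V\times V]$. We denote positions by $v=(X,b,c)$ and momenta by $\xi=(Y,b',c')$. The symbols of the elements of $\mathfrak g$ are the coordinates of
$$\widetilde\mu=[X,Y]+bc'-b'c .$$
The algebra
$$\mathcal W=D^{GL_n}/(\mathfrak gD)^{GL_n}$$
acts on $\overline{\mathcal P}$. Note that $(\mathfrak gD)^{GL_n}=(D\mathfrak g)^{GL_n}$, because commutators with $\mathfrak g$ have zero invariant part.

The following lemma is proved by polarization, as in Wallach's work on the adjoint representation [Wa].

**Lemma 5.1.1.1.** — *The map $\mathfrak A\to\mathcal W$ is surjective.*

**Proof.** — Write the Laplacian as $\Delta_1+\Delta_2$, where $\Delta_1$ acts on $X$ and $\Delta_2$ acts on $(b,c)$. Its commutator with $\operatorname{tr}X^2$ is a nonzero multiple of the Euler operator in $X$, plus a constant. A further commutator shows that $\Delta_1$ and $\Delta_2$ belong to $\mathfrak A$.

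On symbols, and up to constants, $\operatorname{ad}\Delta_1$ is the derivation $X\mapsto Y$ and $\operatorname{ad}\Delta_2$ is the derivation $(b,c)\mapsto(b',c')$. Apply these derivations to $\operatorname{tr}X^k$ and $cX^kb$. With $M=(sX+tY)^k$, we find that $\operatorname{gr}\mathfrak A$ contains
$$\operatorname{tr}M,\qquad cMb,\qquad c'Mb+cMb',\qquad c'Mb'$$
for all $s,t\in\mathbb C$. Since $\operatorname{tr}(M[X,Y])=0$, we also have $c'Mb-cMb'=\operatorname{tr}(M\widetilde\mu)$.

By [LP], the ring $\mathbb C[V\times V]^{GL_n}$ is generated by the traces of words in $X,Y$ and by the *paths*. A path is a word with $c$ or $c'$ on the left and $b$ or $b'$ on the right. We have just obtained, modulo $\widetilde\mu$, the traces and the paths of all symmetrized words.

Modulo $\widetilde\mu$, exchanging two adjacent letters changes a trace by a combination of paths, and a path by a combination of products of two paths. These new terms have two fewer letters. By induction on the number of letters, $\operatorname{gr}\mathfrak A$ surjects onto the invariants modulo $\widetilde\mu$.

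Since $GL_n$ is reductive, each homogeneous invariant in the ideal of $\widetilde\mu$ lifts to $(\mathfrak gD)^{GL_n}$. The lemma follows by induction on the degree. $\square$

### 5.2. An uncertainty principle

**5.2.1. Two theorems of Losev.** — Let $\mathcal A_\lambda(n,r)$ be the quantum Hamiltonian reduction, at the character $\lambda\operatorname{tr}$, of the Weyl algebra of $\mathfrak{gl}_n\oplus\operatorname{Hom}(\mathbb C^n,\mathbb C^r)$. It has Gelfand–Kirillov dimension $2nr$. In the normalization of [Lo2], the Weyl-ordered moment map corresponds to $\lambda=-r/2$, which is the fixed point of the symmetry $\lambda\mapsto-\lambda-r$. We use the following results.

1. If $\lambda=s/m$ for integers $s,m$ with $1\le m\le n$ and $-rm<s<0$, then $\mathcal A_\lambda(n,r)$ has infinite global dimension and is a simple algebra [Lo2, Theorems 1.1 and 1.3].
2. A simple $\mathcal A_\lambda(n,r)$-module $L$ satisfies the Bernstein inequality [Lo1]:
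$$2\operatorname{GKdim}L\ge\operatorname{GKdim}\big(\mathcal A_\lambda(n,r)/\operatorname{Ann}L\big).$$

**Proposition 5.2.1.1.** — *Every nonzero finitely generated $\mathcal W$-module has Gelfand–Kirillov dimension at least $2n$.*

**Proof.** — The Fourier transform in $b$ identifies $D$ equivariantly with the Weyl algebra of $\mathfrak{gl}_n\oplus\operatorname{Hom}(\mathbb C^n,\mathbb C^2)$, and it preserves Weyl ordering. Our moment map is Weyl-ordered because $GL_n$ acts on $V$ with determinant $1$. Hence $\mathcal W\simeq\mathcal A_{-1}(n,2)$.

This algebra has dimension $4n$, and it is simple by assertion 1. It remains to apply assertion 2 to a simple quotient of the module. $\square$

## 6. Generators of the coinvariants

### 6.1. The graded module at the generic points

**6.1.1. The ring $B$.** — A symbol in $\mathbb C[V\times V]$ acts on $\operatorname{gr}\mathcal P$ by its restriction to $\xi=-4\pi\theta v$. The pair $(v,-4\pi\theta v)$ is obtained from $(v_+,v_-)$ by an element of $GL_2$, and $GL_2$ commutes with $GL_n$ on $V\times V$.

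So $\operatorname{gr}D^{GL_n}$ acts on $R$ through the ring $B\subset\mathbb C[\Lambda]^K$ of functions $F(v_+,v_-)$, where $F$ is an invariant polynomial. This ring is generated by the $\operatorname{tr}M$ and the $c_\pm Mb_\pm$, where $M$ runs over the words in $S,A$ and the two signs are independent.

**Lemma 6.1.1.1.** — *The $B$-module $R$ is finitely generated.*

**Proof.** — As a module of covariants, $R$ is finite over $\mathbb C[\Lambda]^K$. In the linear case $\mathbb C[\Lambda]^K=B$, by the first fundamental theorem for $O(n)$ [Pr].

In the hermitian case, [LP] shows that the finitely generated algebra $\mathbb C[\Lambda]^K$ is generated by $B$ and by the traces of the diagonal blocks of the block diagonal words $M$. Such a trace is a sum of eigenvalues of $M$. It is therefore integral over the ring generated by the $\operatorname{tr}M^k$. $\square$

**6.1.2. Restriction to the slices.** — On $\Sigma_{p,q}$ put $y_i=b_ic_i$, and let
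$$L_{p,q}=\mathbb C(x,y)^{\mathfrak S_p\times\mathfrak S_q}.$$
This is the field of rational functions on the slice that are invariant under the monomial matrices of $K_{\mathbb C}$ preserving it. It has transcendence degree $2n$.

**Lemma 6.1.2.1.** — *The total ring of fractions of $B$ is the product of the fields $L_{p,q}$, taken over the slices.*

**Proof.** — By Proposition 3.2.1.1, restriction embeds $B$ in this product. On $\Sigma_{p,q}$ we have
$$c_+S^kb_+=\sum_{i\le p}x_i^ky_i,\qquad c_-S^kb_-=\sum_{i>p}x_i^ky_i .$$
These sums are the coefficients of the expansions at infinity of $\sum_{i\le p}y_i/(z-x_i)$ and $\sum_{i>p}y_i/(z-x_i)$. They separate the generic orbits of $\mathfrak S_p\times\mathfrak S_q$, so they generate $L_{p,q}$.

It remains to separate the slices in the linear case. The Hankel determinant of size $p+1$ of the first sequence vanishes on $\Sigma_{p,q}$, but not on $\Sigma_{p',q'}$ for $p'>p$. The second sequence plays the same role for $p'<p$. Hence no kernel of a map $B\to L_{p,q}$ contains another. $\square$

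**Proposition 6.1.2.2.** — *Let $N\subset\overline{\mathcal P}$ be an $\mathfrak A$-submodule. Suppose that, for each slice, $\operatorname{gr}N\subset R$ contains an element that is not identically zero on that slice. Then $N=\overline{\mathcal P}$.*

**Proof.** — By Lemma 5.1.1.1, $N$ is a $\mathcal W$-submodule, so $\operatorname{gr}N$ is a $B$-submodule of $R$. An element of $R$ is determined by its restrictions to the slices. If $F,F'\in R$ and $F'$ is nonzero on $\Sigma_{p,q}$, then the restriction of $F/F'$ belongs to $L_{p,q}$.

By Lemma 6.1.2.1, the modules $R$ and $\operatorname{gr}N$ therefore coincide over the total ring of fractions of $B$. By Lemma 6.1.1.1, the quotient $R/\operatorname{gr}N$ is finitely generated, and so it is killed by a non-zero-divisor of $B$. Its support has dimension $<2n$.

By Corollary 4.2.2.1, this quotient is $\operatorname{gr}(\overline{\mathcal P}/N)$. Hence $\overline{\mathcal P}/N$ is a finitely generated $\mathcal W$-module of Gelfand–Kirillov dimension $<2n$. It is zero by Proposition 5.2.1.1. $\square$

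### 6.2. Proof of Theorem 1.1.4.2

**6.2.1. The hermitian case.** — There is only one slice, and every nonzero element of $R$ is nonzero on it. By Proposition 6.1.2.2, every nonzero submodule of $\overline{\mathcal P}$ is the whole module. The class of $\varphi$ is nonzero because its orbital integrals are positive. This proves assertion 1.

**6.2.2. The linear case.** — The polynomial $P_{p,q}$ transforms under $O(n)$ by the determinant, so it defines an element of $R$. Suppose $p\ge q$. On $\Sigma_{p,q}$ we have $A_{ij}=u_iw_j/(x_i-x_j)$ for $i\le p<j$, and the two diagonal blocks of $A$ vanish. Thus
$$P_{p,q}=\pm\,q!\prod_{i\le p}u_i\prod_{j>p}w_j\cdot\det\Big(1,\ x_i,\ \dots,\ x_i^{p-q-1},\ \frac1{x_i-x_{p+1}},\ \dots,\ \frac1{x_i-x_n}\Big)_{1\le i\le p}.$$
The $p$ functions of $x_i$ in this determinant are linearly independent, so the determinant is not identically zero. The case $p\le q$ is symmetric. By Proposition 6.1.2.2, the $\Phi_{p,q}$ generate $\overline{\mathcal P}$.

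Finally, $\mathfrak A$ contains $\Delta_2$ and $cb$. It therefore contains the difference of harmonic oscillators
$$(\Delta_u-64\pi^2|u|^2)-(\Delta_w-64\pi^2|w|^2).$$
The Hermite function $\Phi_{p,q}$ is an eigenvector of this operator, with eigenvalue $-16\pi(p-q)$. These eigenvalues are distinct. So each $\Phi_{p,q}$ lies in the submodule generated by their sum. $\square$

## 7. Failure of analyticity

### 7.1. An orbital integral in signature $(1,1)$

**7.1.1.** After a unitary change of basis, we may take $J=\begin{pmatrix}0&i\\-i&0\end{pmatrix}$. Then $G=U(1)\cdot SL_2(\mathbb R)$. For $\varepsilon\in\mathbb R$, put
$$v_\varepsilon=\Big(i\begin{pmatrix}0&\varepsilon\\1&0\end{pmatrix},\ \begin{pmatrix}1\\0\end{pmatrix},\ (0,i)\Big)\in V_{\mathbb R}.$$
We have $cb=0$ and $cXb=-1$, so $v_\varepsilon$ is regular semisimple for every $\varepsilon$.

Write an element of $SL_2(\mathbb R)$ as
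$$g=k\begin{pmatrix}r^{1/2}&0\\0&r^{-1/2}\end{pmatrix}\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad k\in SO(2).$$
The Haar measure is $dk\,dr\,dx$, and
$$|gv_\varepsilon|^2=\big(r(x^2-\varepsilon)+r^{-1}\big)^2+2\varepsilon+2r .$$
Put $\gamma(y)=e^{-2\pi y^2}$. Up to a positive constant, $\operatorname{Orb}(v_\varepsilon,\varphi)=e^{-4\pi\varepsilon}F(\varepsilon)$, where
$$F(\varepsilon)=\int_0^\infty\!\!\int_{\mathbb R}\gamma\big(r(x^2-\varepsilon)+r^{-1}\big)\,e^{-4\pi r}\,dx\,dr .$$

**Lemma 7.1.1.1.** — *The Taylor series of $F$ at $0$ has radius of convergence zero.*

**Proof.** — For $|\varepsilon|\le1$ and $x^2\ge2$, the argument of $\gamma$ is at least $\sqrt2\,|x|$. We may therefore differentiate under the integral sign:
$$F^{(m)}(0)=\int_0^\infty\!\!\int_{\mathbb R}(-r)^m\gamma^{(m)}(rx^2+r^{-1})\,e^{-4\pi r}\,dx\,dr .$$
The function $\gamma(y)$ is a constant multiple of $\int e^{-\omega^2/8\pi}e^{i\omega y}d\omega$. Insert a factor $e^{-\delta x^2}$ and integrate in $x$, which gives $\sqrt\pi\,(\delta-i\omega r)^{-1/2}$. Since $|\delta-i\omega r|\geq|\omega r|$, dominated convergence allows us to let $\delta\to0$. For $m\ge1$ we obtain
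$$F^{(m)}(0)=C\int_{\mathbb R}(-i\omega)^{m-\frac12}e^{-\omega^2/8\pi}\int_0^\infty r^{m-\frac12}e^{-4\pi r}e^{i\omega/r}\,dr\,d\omega ,$$
with the principal branch and a constant $C>0$ independent of $m$.

Put
$$I_s=\int_0^\infty\omega^se^{-\omega^2/8\pi}d\omega=\tfrac12(8\pi)^{\frac{s+1}2}\,\Gamma\big(\tfrac{s+1}2\big).$$
If we replace $e^{i\omega/r}$ by $1$, the double integral becomes
$$2\cos\big(\tfrac{(2m-1)\pi}4\big)\,\Gamma(m+\tfrac12)\,(4\pi)^{-m-\frac12}\,I_{m-\frac12},$$
and the cosine has absolute value $1/\sqrt2$. Since $|e^{i\omega/r}-1|\le|\omega|/r$, the error is at most
$$2\,\Gamma(m-\tfrac12)\,(4\pi)^{-m+\frac12}\,I_{m+\frac12}.$$
This is $O(m^{-1/2})$ times the absolute value of the main term. Hence there is $C'>0$ such that, for all large $m$,
$$|F^{(m)}(0)|/m!\ \ge\ C'^{-m}\,\Gamma(m/2).\qquad\square$$

### 7.2. Proof of Theorem 1.1.5.1

**7.2.1.** The curve $\varepsilon\mapsto v_\varepsilon$ is analytic. By Lemma 7.1.1.1, the function $\operatorname{Orb}(\cdot,\varphi)$ is not analytic near $v_0$.

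The algebra $\mathfrak A$ acts on orbital integrals by differential operators with polynomial coefficients [MSY2, Proposition 2.3]. So the classes whose orbital integral is analytic near $v_0$ form a submodule of $\overline{\mathcal P}$. This submodule does not contain $\varphi$, and it is therefore zero by Theorem 1.1.4.2. $\square$

## References

[CB] W. Crawley-Boevey, *Geometry of the moment map for representations of quivers*, Compositio Math. 126 (2001).

[FR] M. Finkelberg, L. Rybnikov, *Quantization of Drinfeld Zastava in type A*, J. Eur. Math. Soc. 16 (2014).

[GG] W. L. Gan, V. Ginzburg, *Almost-commuting variety, D-modules, and Cherednik algebras*, Int. Math. Res. Pap. (2006).

[Ho] R. Howe, *Transcending classical invariant theory*, J. Amer. Math. Soc. 2 (1989).

[JR] H. Jacquet, S. Rallis, *On the Gross–Prasad conjecture for unitary groups*, in *On certain L-functions*, Clay Math. Proc. 13 (2011).

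[KN] G. Kempf, L. Ness, *The length of vectors in representation spaces*, Lecture Notes in Math. 732 (1979).

[LM] H. Y. Loke, J. Ma, *Invariants and K-spectrums of local theta lifts*, Compositio Math. 151 (2015).

[Lo1] I. Losev, *Bernstein inequality and holonomic modules*, Adv. Math. 308 (2017).

[Lo2] I. Losev, *Representation theory of quantized Gieseker varieties, I*, in *Lie groups, geometry, and representation theory*, Progr. Math. 326 (2018).

[LP] L. Le Bruyn, C. Procesi, *Semisimple representations of quivers*, Trans. Amer. Math. Soc. 317 (1990).

[MSY1] A. Mihatsch, S. Sankaran, T. Yang, *Gaussian test functions and Jacquet–Rallis transfer*, arXiv:2508.12598.

[MSY2] A. Mihatsch, S. Sankaran, T. Yang, *Jacquet–Rallis transfer for GL₂*, arXiv:2609.13119.

[Pr] C. Procesi, *The invariant theory of n×n matrices*, Adv. Math. 19 (1976).

[RS] S. Rallis, G. Schiffmann, *Multiplicity one conjectures*, arXiv:0705.2168.

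[Wa] N. Wallach, *Invariant differential operators on a reductive Lie algebra and Weyl group representations*, J. Amer. Math. Soc. 6 (1993).

[Xu] H. Xue, *On the global Gan–Gross–Prasad conjecture for unitary groups: approximating smooth transfer of Jacquet–Rallis*, J. reine angew. Math. 756 (2019).

[Zh] W. Zhang, *On the smooth transfer conjecture of Jacquet–Rallis for n = 3*, Ramanujan J. 29 (2012).
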